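\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ang}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Links $\pi$-dominated by Montesinos and Seifert links]{A short proof of the theorem on links $\pi$-dominated by Montesinos and Seifert links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boileau, Kitano, and Nozaki described the links that can be $\pi$-dominated by the unknot, a $2$-bridge link, a Montesinos link, or a Seifert link of non-zero determinant.
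We prove all four parts of their theorem at once, by asking whether the image of a single element has finite order.
The proof needs neither the Seifert fiber space conjecture nor the determination of the ranks of Seifert manifold groups.
For a Montesinos link with $r$ rational tangles, it gives the optimal bound $r$ on the number of tangles of a dominated Montesinos link, in place of $r+1$.
A similar dichotomy gives a short proof of their theorem on arborescent links.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this note is to simplify the proof of the main structure theorem of Boileau, Kitano, and Nozaki \cite[Theorem~1.4]{BKN25} on epimorphisms between $\pi$-orbifold groups.

Let $L \subset S^3$ be a link with exterior $E(L)$, and let $\Sigma_2(L)$ be its $2$-fold branched cover, with covering involution $\tau$.
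Killing the squares of the meridians in $\pi_1(E(L))$ gives the \emph{$\pi$-orbifold group} $G^\orb(L)$ of \cite{BoZi89}.
This is also the group of all lifts of $\mathrm{id}$ and $\tau$ to the universal cover of $\Sigma_2(L)$.
It contains $\pi_1(\Sigma_2(L))$ with index $2$, and we call the elements outside this subgroup \emph{odd}.
Meridians are odd involutions.

\subsection{The main theorem}

\begin{definition}[\cite{BKN25}]
We write $L \succeq L'$, and say that $L$ \emph{$\pi$-dominates} $L'$, if some epimorphism $G^\orb(L) \twoheadrightarrow G^\orb(L')$ preserves the parity of every element.
\end{definition}

We use the terminology of \cite{BKN25}.
In particular, the $2$-component trivial link counts as a $2$-bridge link, and the \emph{rank} of a group is the least size of a generating set.

\begin{definition}
\label{def:classes}
A \emph{Seifert link} is a link with Seifert fibered exterior.
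We call $L$ a \emph{Montesinos link with $r$ rational tangles} if $\Sigma_2(L)$ has a $\tau$-invariant Seifert fibration over $S^2$ with $r$ exceptional fibers, for which $\tau$ reverses the orientations of both base and fibers.
It is \emph{elliptic} if $r=3$ and $\pi_1(\Sigma_2(L))$ is finite.
An \emph{$(n_1,n_2)$-sum} is a connected sum of $n_1$ $2$-bridge links and $n_2$ elliptic Montesinos links; the empty sum is the unknot.
\end{definition}

\begin{theorem}
\label{thm:order}
Suppose that $L \succeq L'$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item When $L$ is the unknot, so is $L'$.
\item When $L$ is a $2$-bridge link, $L'$ has at most two bridges.
\item When $L$ is a Montesinos link with $r \geq 3$ rational tangles, $L'$ has at most two bridges, or is a Montesinos link with at most $r$ rational tangles, or is an $(n_1,n_2)$-sum with $n_1+2n_2 \leq r-1$.
\item When $L$ is a Seifert link with $\det L \neq 0$, $L'$ has at most two bridges, or is an elliptic Montesinos link, or is a Seifert link, or is an $(n_1,n_2)$-sum with $n_1+2n_2 \leq \rank \pi_1(\Sigma_2(L))$.
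\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.4]{BKN25}, except that (3) is stated there with at most $r+1$ rational tangles.
The bound $r$ is optimal because $L \succeq L$.
It can also be deduced by combining the original theorem with \cite[Section~8]{BKN25}; here it comes directly out of the proof.

\subsection{Comparison with earlier work}

The only earlier proof we know is that of \cite[Section~3]{BKN25}, parts of which reappear for a particular knot in \cite{BKN26}.
We take from it the idea of following the regular fiber through the epimorphism, the use of torsion generators for the base, and the count of prime factors by rank.
Like it, we rely on the orbifold theorem and on a theorem of Meeks and Scott.
The simplifications are as follows.

First, the original proof treats (1)--(4) separately, using the group-theoretic characterizations of \cite{BoZi89}.
Within (3) and (4) it distinguishes finite, prime, split, and composite targets.
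We use one element $z$ for all four statements, and there are only two cases: its image has finite order or infinite order.

Second, a Montesinos target is recognized in \cite{BKN25} through the analysis of involutions in \cite{Mon73}, and its tangles are counted with the Boileau--Zieschang rank theorem \cite{BoZi84}.
We replace both by one observation: the $r$ meridians that generate $G^\orb(L)$ act as reflections on the universal cover of the target's base.
That base is therefore the double of a polygon, and linear algebra shows that the polygon has at most $r$ sides.
Counting reflections in this way is the method of Baader, Blair, and Kjuchukova \cite{BBK21} for bounding the meridional rank.

Third, we do not use the solution of the Seifert fiber space conjecture \cite{CaJu94}, \cite{Gab92}.
Once the orbifold theorem is available, Waldhausen's much older theorem on Haken manifolds suffices.

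\subsection{Arborescent links}

A link is \emph{arborescent} if its $2$-fold branched cover is a graph manifold, and \emph{$\pi$-hyperbolic} if that cover is hyperbolic.
Section~\ref{sec:arb}, which is not needed for Theorem~\ref{thm:order}, gives a short proof of the following result.

\begin{theorem}[{\cite[Theorem~1.7]{BKN25}}]
\label{thm:arb}
Suppose that $L \succeq L'$, where $L$ is arborescent, $\det L \neq 0$, and $L'$ is not the unknot.
Then every prime summand of $\Sigma_2(L')$ has a Seifert fibered JSJ piece.
Consequently, $L'$ has no $\pi$-hyperbolic connected summand or split part.
\end{theorem}

The results of \cite{BKN25} on small links and symmetric unions are not revisited here.

\section{Preliminaries}
\label{sec:preliminaries}

We abbreviate $G = G^\orb(L)$, $\Sigma = \Sigma_2(L)$, and $\Pi = \pi_1(\Sigma)$, and use primes for the objects attached to $L'$.
This section lists the classical results that we quote.

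\subsection{Prime links}

Every link $L$ is a split union of $k+1$ non-split links for some $k \geq 0$, and each of these is a possibly empty connected sum of prime links \cite[Theorem~3.2.6]{Kaw96}.
If $L_1,\dots,L_n$ are all the prime factors and $\Pi_i = \pi_1(\Sigma_2(L_i))$, then
\begin{equation}
\label{eq:free}
\Pi \cong F_k \ast \Pi_1 \ast \cdots \ast \Pi_n,
\end{equation}
where $F_k$ is free of rank $k$.
The $2$-fold branched cover of a prime link is irreducible by the equivariant sphere theorem \cite{MSY82}.
We use the orbifold theorem \cite{BoPo01}, \cite{BLP05} in the following standard form; for the list of spherical links in (a), see \cite{Dun88} and \cite{Sak90}.

\begin{theorem}
\label{thm:orbifold}
Let $L$ be a prime link.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Pi$ is finite, then either $L$ is a $2$-bridge link and $\Pi$ is non-trivial cyclic, or $L$ is an elliptic Montesinos link and $\Pi$ is not cyclic.
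\item If $\Pi$ is infinite, then $\Sigma$ is aspherical, so $\Pi$ is torsion-free, and $\Sigma$ is Haken, hyperbolic, or Seifert fibered.
\end{enumerate}
\end{theorem}

\subsection{Seifert manifolds}
\label{subsec:Seifert}

Let $M$ be a closed orientable aspherical Seifert manifold with base orbifold $B$ and regular fiber $h$ (see \cite{Sco83}).
Then $B$ is Euclidean or hyperbolic, $h$ has infinite order, and $\pi_1(M)/\ang{h} = \pi_1^\orb(B)$.
If $M$ is not Haken, then $B$ is a sphere with three cone points.
The element $h$ is central exactly when $B$ is orientable.
If $B$ is orientable and is not the torus, then $\pi_1^\orb(B)$ is centerless, so $\ang{h}$ is the whole center of $\pi_1(M)$.

\begin{theorem}[Waldhausen \cite{Wal67a}]
\label{thm:center}
A closed orientable Haken manifold whose fundamental group has non-trivial center is Seifert fibered over an orientable base.
\end{theorem}

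\begin{theorem}[Meeks--Scott {\cite[Theorem~2.2]{MeSc86}}]
\label{thm:invariant}
If a finite group acts smoothly on $M$ and preserves the normal subgroup $\ang{h}$, then it preserves a Seifert fibration of $M$ with the same fiber subgroup.
\end{theorem}

\subsection{Meridional generators}

Put $r=1$ and $r=2$ in cases (1) and (2) of Theorem~\ref{thm:order}, respectively.
In each of (1)--(3), the link $L$ has a diagram with $r$ maxima.
For Montesinos links this is the elementary half of the computation of the bridge number in \cite{BoZi85}.
Hence $G$ is generated by $r$ odd involutions $m_1,\dots,m_r$.
The subgroup $\Pi$ of even words is then generated by $m_1m_2,\dots,m_1m_r$, so
\begin{equation}
\label{eq:rank}
\rank \Pi \leq r-1 \quad \text{in cases (1)--(3).}
\end{equation}

\section{Proof of Theorem~\ref{thm:order} on Montesinos and Seifert links}
\label{sec:proof}

We begin with two elementary lemmas.
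Put $\varepsilon=-1$ in cases (1)--(3) and $\varepsilon=1$ in case (4).

\begin{lemma}
\label{lem:fiber}
There is an element $z \in \Pi$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $z$ is central in $\Pi$, and $gzg^{-1}=z^\varepsilon$ for every odd $g \in G$;
\item $\Pi/\ang{z}$ is generated by elements of finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), take $z=m_1m_r$, which generates $\Pi$ and is inverted by $m_1$.
In (3), take the regular fiber of $\Sigma$.
It is central, $\tau$ reverses it, and $\Pi/\ang{z}$ is the group of a sphere with cone points.

In (4), the base of $E(L)$ is orientable because $S^3$ contains no Klein bottle, so the fiber is central in $\pi_1(E(L))$.
Lift the fibration to the preimage $\widetilde{E} \subset \Sigma$ of $E(L)$, and let $z$ be a regular fiber there.
It is a power of the fiber of $E(L)$, which gives (a).
Since $\Sigma$ is a Dehn filling of $\widetilde{E}$,
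\[
\Pi/\ang{z} = \bigl\langle a_1,b_1,\dots,a_p,b_p,c_1,\dots,c_q \bigm| \textstyle\prod_i [a_i,b_i]\prod_j c_j,\ c_1^{\alpha_1},\dots,c_q^{\alpha_q} \bigr\rangle .
\]
Here each $\alpha_j \geq 0$ is the order of a cone point or the intersection number of a filling slope with the fiber.
As $\det L \neq 0$, this group does not surject onto $\Z$.
Thus $p=0$ and at most one $\alpha_j$ vanishes.
Since $\prod_j c_j=1$, the $c_j$ with $\alpha_j \neq 0$ generate the group, which gives (b).
\end{proof}

The next lemma is a case of the known fact that a Coxeter group of rank $s$ cannot be generated by fewer than $s$ reflections (see \cite[Lemma~2.1]{FeTu10}).
We include the standard argument.

\begin{lemma}
\label{lem:polygon}
Let $W$ be a discrete cocompact group of isometries of the Euclidean or hyperbolic plane, generated by reflections $t_1,\dots,t_r$.
Then $W$ is the reflection group of a compact convex polygon with at most $r$ sides.
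\end{lemma}

\begin{proof}
The mirrors of $W$ cut the plane into convex polygons, each of which is a fundamental domain.
The reflections $\sigma_1,\dots,\sigma_s$ in the sides of one of them are Coxeter generators, and every reflection in $W$ is conjugate to one of the $\sigma_i$ \cite[Chapter~6]{Dav08}.
In the canonical representation of $W$ on $V=\R^s$, with basis $e_1,\dots,e_s$, we have $\sigma_i e_i=-e_i$ and $(\sigma_i-1)V=\R e_i$.
So $V_0=\sum_j (t_j-1)V$ has dimension at most $r$.
The $t_j$, and hence all of $W$, act trivially on $V/V_0$.
Therefore $2e_i=(1-\sigma_i)e_i \in V_0$ for every $i$, and $s \leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $\varphi\colon G \twoheadrightarrow G'$ preserve parity.
It maps $\Pi$ onto $\Pi'$ and the odd elements onto the odd elements.
Hence $z'=\varphi(z)$ also has the properties (a) and (b) of Lemma~\ref{lem:fiber}.
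Write $\Pi'=F_k \ast \Pi'_1 \ast \cdots \ast \Pi'_n$ as in \eqref{eq:free}.
Each $\Pi'_i$ is non-trivial by Theorem~\ref{thm:orbifold}.

\medskip
\noindent
(I) \emph{Suppose that $z'$ has finite order.}
By (b), $\Pi'$ is generated by elements of finite order, and so is each of its free factors.
Thus $k=0$, and Theorem~\ref{thm:orbifold} shows that every $\Pi'_i$ is finite and that $L'$ is an $(n_1,n_2)$-sum.
Rank is additive under free products by Grushko's theorem, so
\[
n_1+2n_2 \leq \rank \Pi' \leq \rank \Pi .
\]
Together with \eqref{eq:rank}, this gives the conclusion in each of (1)--(4).

\medskip
\noindent
(II) \emph{Suppose that $z'$ has infinite order.}
This excludes (1), where $z=1$.
A non-trivial free product is centerless, so $k+n=1$.
If $k=1$, then $L'$ is the $2$-component trivial link, which has two bridges.
We may therefore assume that $L'$ is prime.

Since $\Pi'$ has non-trivial center, $\Sigma'$ is not hyperbolic.
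By Theorems~\ref{thm:orbifold}(b) and \ref{thm:center} and Section~\ref{subsec:Seifert}, it is Seifert fibered over an orientable Euclidean or hyperbolic base $B$.
Property (b) gives $b_1(\Sigma') \leq 1$, so $B$ is not the torus, and the fiber $h$ generates the center of $\Pi'$.
The center is characteristic, so by Theorem~\ref{thm:invariant} we may take the fibration to be $\tau'$-invariant.
As $z'$ is a non-zero power of $h$, property (a) shows that $\tau'$ multiplies the orientation of the fibers by $\varepsilon$.

If $\varepsilon=1$, then $\tau'$ is the identity on every fiber that contains a fixed point, because a non-trivial orientation-preserving involution of a circle is free.
So the fixed set is a union of fibers, the fibration descends to $E(L')$, and $L'$ is a Seifert link.
This proves (4).

If $\varepsilon=-1$, then $\tau'$ reverses the orientation of $B$, since it preserves that of $\Sigma'$.
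Give $B$ a $\tau'$-invariant Euclidean or hyperbolic metric.
The group $G'$ permutes the lifted fibers in the universal cover of $\Sigma'$.
It therefore acts on the plane $\widetilde{B}$ of these fibers, through a discrete cocompact group $W$ of isometries.
Even elements preserve the orientation of $\widetilde{B}$ and odd elements reverse it.
The generators $\varphi(m_1),\dots,\varphi(m_r)$ are odd involutions, so they act as reflections.
By Lemma~\ref{lem:polygon}, $W$ is the reflection group of a polygon with $r'$ sides, where $3 \leq r' \leq r$; in particular we are in case (3).
The orbifold $B=\widetilde{B}/\Pi'$ is the double of this polygon, a sphere with $r'$ cone points.
By Definition~\ref{def:classes}, $L'$ is a Montesinos link with $r'$ rational tangles.
\end{proof}

\begin{remark}
Lemma~\ref{lem:fiber} does not require $\Sigma$ to be Seifert fibered.
It thus covers the connected sum of $n \geq 3$ Hopf links along a common component.
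This is a Seifert link of determinant $2^n$ whose $2$-fold branched cover is the connected sum of $n$ copies of $\R P^3$.
\end{remark}

\section{Proof of Theorem~\ref{thm:arb} on arborescent links}
\label{sec:arb}

The key step is \cite[Theorem~4.7]{BKN25}.
The original proof is an induction over closed manifolds, which has to follow graph structures through Dehn fillings.
We induct over submanifolds instead.

\begin{proposition}
\label{prop:graph}
Let $H$ be a torsion-free group in which every non-trivial element has abelian centralizer.
If a graph manifold $M$ is a rational homology sphere, then every homomorphism $\pi_1(M) \to H$ is trivial.
\end{proposition}

\begin{proof}
By passing to free factors, we may assume that $M$ is prime.
As in \cite{Wal67b}, cut $M$ along a non-empty family of possibly compressible tori into solid tori and copies of $P \times S^1$, where $P$ is a pair of pants.
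To do so, cut up the bases of the Seifert pieces, refibering each part that lies over a M\"obius band so that its base is a disk with two cone points.
Since $b_1(M)=0$, the dual graph is a tree, and each side $N$ of each torus has $b_1(N)=1$.

We claim that every homomorphism $\psi\colon \pi_1(N) \to H$ has abelian image, and we argue by induction on the number of pieces of $N$.
The claim is clear for a solid torus.
Otherwise $N=N_1 \cup (P \times S^1) \cup N_2$ for two smaller sides $N_1$ and $N_2$.
By van Kampen's theorem, $\pi_1(N)$ is obtained from $\pi_1(N_1) \ast \pi_1(N_2)$ by identifying the two copies of the fiber $h$ of $P \times S^1$.
The groups $A_i=\psi(\pi_1(N_i))$ are abelian by induction, and they generate the image of $\psi$.
If $\psi(h) \neq 1$, both lie in the abelian centralizer of $\psi(h)$.
If $\psi(h)=1$, then $\pi_1(N)$ surjects onto the free abelian group $A_1 \times A_2$.
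As $b_1(N)=1$, one of the $A_i$ is trivial, and the image of $\psi$ is the other.
This proves the claim.

A leaf of the tree is a solid torus, so $\pi_1(M)$ is a quotient of the group of the complementary side.
Any image of $\pi_1(M)$ in $H$ is therefore abelian, hence finite, hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
Let $Y$ be a prime summand of $\Sigma'$.
There are epimorphisms $\Pi \twoheadrightarrow \Pi' \twoheadrightarrow \pi_1(Y)$, so $b_1(Y)=0$ and $Y$ is irreducible.
Suppose that $Y$ has no Seifert fibered JSJ piece.
Then all its pieces are hyperbolic by geometrization.
Hence $\pi_1(Y)$ is infinite and torsion-free, and its non-trivial elements have abelian centralizers \cite[Theorem~VI.1.6]{JaSh79}.
This contradicts Proposition~\ref{prop:graph} for $M=\Sigma$.
Finally, a $\pi$-hyperbolic summand or split part of $L'$ would give such a summand $Y$.
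\end{proof}

\end{document}
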